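\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ta}{{\tilde\alpha}}
\newcommand{\tF}{\widetilde F}
\numberwithin{equation}{section}

\title{A Short Proof of the Hazards and Benefits of Condescension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arieli, Babichenko, M\"uller, Pourbabaee and Tamuz showed that agents who
misjudge the tails of their peers' signals learn efficiently exactly when they
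are mildly condescending. We give a short, self-contained proof. After every
history, a fixed power of the perceived public odds is comparable to the length
of the current run of identical actions. The theorem then reduces to the
convergence or divergence of $\sum_k k^{-\beta}$.
\end{abstract}

\section{Introduction}

People who learn from the choices of others need a view of how well informed
those others are, and this view can be mistaken. Whether the mistake harms
society depends on its direction and on its size.

We revisit a theorem of \citet{ABMPT} that makes this precise in the sequential
model of \citet{Banerjee} and \citet{BHW}, with unbounded signals as in
\citet{SS}. The rarity of strong signals is measured by a tail exponent
$\alpha$, while agents believe that their peers' exponent is $\ta\neq\alpha$.
The theorem states that if $\alpha<\ta<\alpha+1$ then the expected number of
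wrong actions is finite, and that otherwise there are, with positive
probability, infinitely many. Our contribution is a simpler proof, under the
same assumptions.

The proof rests on one observation. Let $z$ be the perceived public odds that
the latest action is correct. Whenever an agent departs from her predecessor,
$z^{\ta}$ is reset to a value of order one. Whenever she follows, $z^{\ta}$
rises by an amount of order one. So $z^{\ta}$ counts, up to constant factors,
the agents in the current run of identical actions. This tells us how likely
any run is to end at any age, regardless of what preceded it, and all three
regimes can be read off from that.

The original proof compares the public belief on the path of unanimous actions
with solutions of differential equations. The resulting estimates are
asymptotic and depend on the prior, so compactness, uniform convergence and
continuity arguments are needed before they can be used after an arbitrary
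history. The length of a wrong run is then bounded separately, using a second,
correctly specified belief process and Raabe's test. Our estimate holds from the
first step of every run, with the same constants, and so all of these steps
disappear. Three short lemmas and one proposition take the place of the thirteen
lemmas and five propositions of the original appendix.\footnote{Numbered
references to \citet{ABMPT} are to the arXiv version.}

\paragraph{Related Literature.}
The closest work is \citet{ABMPT}, to whom the model and the theorem are due.
Several of our ingredients appear there: the tail estimates (their Lemmas~3
and~4), the bound on the belief after a change of action (their
Proposition~7(ii)), and the growth rate of the odds on the unanimous path (their
Lemmas~8 and~9). What we add is the uniform two-sided estimate, its direct
derivation, and its use for all cases at once.

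Splitting the actions into good and bad runs, and bounding the number of runs by
a geometric variable, goes back to \citet{HMT} and \citet{RV}. The overturning
principle is due to \citet{Sorensen}; see also \citet{SS}. Taking a power of a
slowly moving sequence to make its increments nearly constant is a classical
device; see \citet[Chapter~8]{deBruijn} for the asymptotics of such iterations.
We prove everything that we use.

The two ways in which learning can fail also appear in the supplement to
\citet{Chen}, who studies ambiguity and does not consider efficient learning.
More recently, \citet{BHJ} invoke the theorem to show that a planner who
dictates strategies can make learning efficient.

\section{Model}

\subsection{Social Learning with Misspecification}

The state $\theta\in\{\ell,h\}$ equals $h$ with probability $\pi\in(0,1)$.
Agents $n=1,2,\ldots$ act in order. Agent $n$ sees $a_1,\ldots,a_{n-1}$ and a
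private signal, and chooses $a_n\in\{\ell,h\}$ with the aim of matching the
state.

We identify her signal with her \emph{private belief} $q_n$, the probability of
$h$ given the signal under a uniform prior. Given $\theta$, the $q_n$ are
i.i.d.\ with a continuous cumulative distribution function $F_\theta$. With
$F=(F_\ell+F_h)/2$, Bayes' law reads
\begin{equation}\label{eq:bayes}
  F_h(x)=\int_0^x 2q\,\dd F(q),\qquad F_\ell(x)=\int_0^x 2(1-q)\,\dd F(q).
\end{equation}

Each agent reads her own signal correctly. However, it is commonly believed that
the private beliefs of others are drawn from another continuous pair
$(\tF_\ell,\tF_h)$, which satisfies \eqref{eq:bayes} with
$\tF=(\tF_\ell+\tF_h)/2$. We write $\BP$ for true probabilities and
$\widetilde\BP$ for perceived ones. Agent $n$ chooses the state that is more
likely under $\widetilde\BP(\,\cdot\mid a_1,\ldots,a_{n-1},q_n)$. Ties have
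probability zero.

\begin{assumption}[Symmetry]
For all $q$, $F_\ell(q)+F_h(1-q)=1$ and $\tF_\ell(q)+\tF_h(1-q)=1$.
\end{assumption}

\subsection{Efficiency}

Let $W$ be the number of agents $n$ with $a_n\neq\theta$.

\begin{definition}
There is \emph{asymptotic learning} if $\BP(W<\infty)=1$, and \emph{efficient
learning} if $\BE[W]<\infty$.
\end{definition}

\subsection{Condescension}

\begin{assumption}[Tail-Regularity]
There are $\alpha,\ta>0$ such that $F(q)/q^{\alpha}$ and $\tF(q)/q^{\ta}$ stay
bounded away from zero and infinity as $q\to0$.
\end{assumption}

Agents are \emph{condescending} if $\ta>\alpha$, that is, if they take strong
signals to be rarer among their peers than they are.

For positive quantities we write $f\asymp g$ if $cg\leq f\leq Cg$, where the
constants $c,C>0$ depend only on $\pi$, $F$ and $\tF$. In particular, the
constants never depend on the time or on the history.

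\section{Results}

The theorem that we prove is Theorem~1 of \citet{ABMPT}.

\begin{theorem}\label{thm:main}
If $\ta\neq\alpha$, then asymptotic learning, efficient learning, and the
condition $0<\ta-\alpha<1$ are all equivalent.
\end{theorem}

We derive it from a single estimate. A \emph{run} is a maximal block of
consecutive identical actions. It is \emph{good} if these actions match the
state and \emph{bad} otherwise.

\begin{proposition}\label{prop:runs}
Condition on $\theta$ and on any history $a_1,\ldots,a_n$ in which $a_n$ starts
a run. Let $L\in\{1,2,\ldots,\infty\}$ be the length of this run. Then for all
$m\geq1$,
\[
  -\log\BP(L>m\mid\theta,a_1,\ldots,a_n)\asymp\sum_{k=1}^m k^{-\beta},
  \qquad\text{where }
  \beta=\begin{cases}
    (\alpha+1)/\ta&\text{for a good run,}\\
    \alpha/\ta&\text{for a bad run.}
  \end{cases}
\]
\end{proposition}

Thus a run can last forever exactly when $\beta>1$, and it has bounded expected
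length when $\beta<1$. The condition $0<\ta-\alpha<1$ says precisely that
$\beta>1$ for good runs and $\beta<1$ for bad ones.

The proof of Theorem~\ref{thm:main} consists of Section~\ref{sec:dynamics} and
Appendices~\ref{app:prelim}--\ref{app:proof}. The next result is a by-product
and is not needed for it. \citet{ABMPT} conjecture that when $\ta=\alpha$,
learning can be either efficient or inefficient, depending on finer features of
the distributions. Keeping track of leading constants confirms this for every
$\alpha$.

\begin{proposition}\label{prop:boundary}
Suppose that $F(q)/q^\alpha\to b$ and $\tF(q)/q^\alpha\to\tilde b$ as $q\to0$,
with $b,\tilde b\in(0,\infty)$. Then learning is efficient if
$b>\alpha\tilde b$, and is not efficient if $b<\alpha\tilde b$.
\end{proposition}

\section{Dynamics}\label{sec:dynamics}

We measure the public belief in the direction of the latest action. By symmetry,
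this lets us treat both states and both actions together.

\subsection{Belief Updating}

The functions $F_\theta$ and $\tF_\theta$ lie strictly between $0$ and $1$ on
$(0,1)$. Hence, by induction, every finite history has positive true and
perceived probability in each state. For $n\geq1$ let
\[
  z_n=\frac{\widetilde\BP(\theta=a_n\mid a_1,\ldots,a_n)}
           {\widetilde\BP(\theta\neq a_n\mid a_1,\ldots,a_n)},
  \qquad x_n=\frac1{1+z_n}.
\]
Let $y$ be the private belief that agent $n+1$ assigns to the state $a_n$, so
that $y=q_{n+1}$ if $a_n=h$ and $y=1-q_{n+1}$ if $a_n=\ell$. Her posterior odds
on $a_n$ are $z_ny/(1-y)$, so she switches action exactly when $y<x_n$. By
symmetry, $y$ has distribution $F_h$ if $a_n=\theta$ and $F_\ell$ otherwise.
Therefore
\begin{equation}\label{eq:switch}
  \BP(a_{n+1}\neq a_n\mid\theta,a_1,\ldots,a_n)=
  \begin{cases}
    F_h(x_n)&\text{if }a_n=\theta,\\
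    F_\ell(x_n)&\text{if }a_n\neq\theta.
  \end{cases}
\end{equation}
The same holds for $\widetilde\BP$ with $\tF_h$ and $\tF_\ell$, and so Bayes'
law gives
\begin{align}
  z_{n+1}&=\frac1{z_n}\cdot\frac{\tF_\ell(x_n)}{\tF_h(x_n)}
     &&\text{if }a_{n+1}\neq a_n,\label{eq:reset}\\
  z_{n+1}&=z_n\cdot\frac{1-\tF_h(x_n)}{1-\tF_\ell(x_n)}
     &&\text{if }a_{n+1}=a_n.\label{eq:follow}
\end{align}

\subsection{The Overturning Principle}

The perceived public belief always favors the latest action.

\begin{lemma}[Overturning principle]\label{lem:overturn}
After every history $z_n\geq1$. Hence $x_n\leq1/2$ and $x_n\asymp1/z_n$.
\end{lemma}

\begin{proof}
Agent $n$ chooses $a_n$ only if her posterior on the state $a_n$ is at least
$1/2$. The probability $\widetilde\BP(\theta=a_n\mid a_1,\ldots,a_n)$ is an
average of this posterior over the signals that lead her to $a_n$, so it is at
least $1/2$ too.
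\end{proof}

\section{Conclusion}

Up to constant factors, the chance that a run is broken depends only on its age
and on whether it is correct. At age $k$ it is $k^{-(\alpha+1)/\ta}$ for a good
run and $k^{-\alpha/\ta}$ for a bad one. Mild condescension is the range in
which these two exponents lie on opposite sides of $1$.

Our argument uses continuity of the distributions only to exclude ties. Suppose
that atoms are allowed, that symmetry is read as saying that $1-q_n$ in one
state has the law of $q_n$ in the other, and that ties are broken by a commonly
known function of the public history. Then in
\eqref{eq:switch}--\eqref{eq:follow} the distribution functions are, at some
histories, replaced by their left limits. The bounds of Lemma~\ref{lem:tails}
still hold, with $1-F_\ell(1/2)=F_h(1/2-)>0$ in the last step, and they pass to
left limits because they are uniform. So Theorem~\ref{thm:main} also holds with
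atoms, as \citet{ABMPT} expected.

\appendix

\section{Preliminaries}\label{app:prelim}

We first pass from the tail of $F$ to the tails of $F_h$ and $F_\ell$.

\begin{lemma}\label{lem:tails}
For $x\in(0,1/2]$,
\[
  F_h(x)\asymp x^{\alpha+1},\qquad
  F_\ell(x)\asymp F_\ell(x)-F_h(x)\asymp x^{\alpha},\qquad
  F_h(x)\leq F_\ell(x)\leq F_\ell(1/2)<1.
\]
The same holds for $\tF_h$ and $\tF_\ell$, with $\ta$ in place of $\alpha$.
\end{lemma}

\begin{proof}
Since $F$ is monotone and bounded, tail-regularity gives $F(x)\asymp x^\alpha$
on all of $(0,1/2]$. So there is an $\varepsilon\in(0,1)$ with
$F(\varepsilon x)\leq F(x)/2$ on this interval. By \eqref{eq:bayes},
\[
  \varepsilon xF(x)\leq2\varepsilon x\bigl(F(x)-F(\varepsilon x)\bigr)
  \leq F_h(x)\leq2xF(x).
\]
Next, $F_\ell(x)-F_h(x)=\int_0^x2(1-2q)\,\dd F(q)$. The integrand is nonnegative
on $[0,x]$ and at least $1$ on $[0,x/2]$, so
\[
  F(x/2)\leq F_\ell(x)-F_h(x)\leq F_\ell(x)\leq2F(x).
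\]
Finally, $F_\ell(1/2)=1-F_h(1/2)<1$ by symmetry.
\end{proof}

\section{The Evolution of the Public Odds}\label{app:evolution}

Let $k_n$ be the \emph{age} of the current run: the largest $k\leq n$ such that
$a_{n-k+1}=\cdots=a_n$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:age}
After every history, $z_n^{\ta}\asymp k_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:overturn}, we may apply Lemma~\ref{lem:tails} at
$x_n\asymp1/z_n$.

\emph{Every run starts with $z\asymp1$.} For the first run this holds because
$z_1$ takes one of two fixed positive values. If $a_{n+1}\neq a_n$, then
\eqref{eq:reset} gives
\[
  z_{n+1}\asymp\frac1{z_n}\cdot\frac{x_n^{\ta}}{x_n^{\ta+1}}\asymp1.
\]

\emph{Every further step of a run raises $z^{\ta}$ by an amount $\asymp1$.} If
$a_{n+1}=a_n$, then \eqref{eq:follow} gives $z_{n+1}=z_n(1+u_n)$ with
\[
  u_n=\frac{\tF_\ell(x_n)-\tF_h(x_n)}{1-\tF_\ell(x_n)}\asymp z_n^{-\ta}.
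\]
As $z_n\geq1$, the positive number $u_n$ is bounded by a constant. So
$(1+u_n)^{\ta}-1\asymp u_n$ by the mean value theorem, and
\begin{equation}\label{eq:increment}
  z_{n+1}^{\ta}-z_n^{\ta}=z_n^{\ta}\bigl((1+u_n)^{\ta}-1\bigr)
  \asymp z_n^{\ta}u_n\asymp1.
\end{equation}
Adding the $k_n-1$ increments of the current run to its starting value proves
the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:runs}]
Let $p_k$ be the conditional probability that the run ends at length $k$, given
that it reaches length $k$. Reaching length $k$ determines the history up to
time $n+k-1$. So by \eqref{eq:switch}, $p_k=F_h(x_{n+k-1})$ for a good run and
$p_k=F_\ell(x_{n+k-1})$ for a bad one. Lemmas~\ref{lem:overturn}
and~\ref{lem:age} give $x_{n+k-1}\asymp k^{-1/\ta}$, and then
Lemma~\ref{lem:tails} gives $p_k\asymp k^{-\beta}$ and $p_k\leq F_\ell(1/2)<1$.
Hence $-\log(1-p_k)\asymp p_k\asymp k^{-\beta}$. It remains to take logarithms
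in
\[
  \BP(L>m\mid\theta,a_1,\ldots,a_n)=\prod_{k=1}^m(1-p_k).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Proposition~\ref{prop:runs} has three immediate consequences. Each is
conditional on the state and on the history at the start of a run, and the
constants $\delta>0$ and $M<\infty$ depend on neither.
\begin{enumerate}
\item[(a)] If $\beta>1$, the run is infinite with probability at least $\delta$,
  since $\sum_kk^{-\beta}<\infty$.
\item[(b)] If $\beta\leq1$, the run is almost surely finite, since
  $\sum_kk^{-\beta}=\infty$.
\item[(c)] If $\beta<1$, its expected length is at most
  $M=\sum_{m\geq0}\exp(-c\,m^{1-\beta})$ for a constant $c>0$, since
  $\sum_{k=1}^m k^{-\beta}\geq m^{1-\beta}$.
\end{enumerate}
Efficient learning implies asymptotic learning, so it suffices to show that
asymptotic learning fails in the first two cases below, and that learning is
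efficient in the third.

\paragraph{Anti-condescension: $\ta<\alpha$.}
Bad runs have $\beta>1$. The first action is wrong with positive probability,
and by (a) the run that it starts is then infinite with positive probability.
So $\BP(W=\infty)>0$.

\paragraph{Over-condescension: $\ta\geq\alpha+1$.}
All runs have $\beta\leq1$. There are countably many finite histories, so by (b)
almost surely every run ends. Both actions are then taken infinitely often, and
$\BP(W=\infty)=1$.

\paragraph{Mild condescension: $\alpha<\ta<\alpha+1$.}
Good runs have $\beta>1$ and bad runs have $\beta<1$. Let $B_j$ be the event
that there is a $j$th bad run, and let $L_j$ be its length, with $L_j=0$ outside
$B_j$. For $B_{j+1}$ to occur, a good run must start after the $j$th bad run and
must then end. Conditioning at the start of that good run, (a) gives
$\BP(B_{j+1})\leq(1-\delta)\BP(B_j)$. Conditioning at the start of the $j$th bad
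run, (c) gives $\BE[L_j]\leq M\,\BP(B_j)$. Therefore
\[
  \BE[W]=\sum_{j\geq1}\BE[L_j]\leq M\sum_{j\geq1}(1-\delta)^{j-1}
  =\frac M\delta<\infty.
\]
This completes the proof of the theorem.\qed

\section{Proof of Proposition~\ref{prop:boundary}}

Here $\ta=\alpha$. Write $f\sim g$ if $f/g\to1$. As $x\to0$,
Lemma~\ref{lem:tails} gives $F_\ell(x)=2F(x)-F_h(x)\sim2bx^\alpha$, and likewise
$\tF_\ell(x)-\tF_h(x)\sim2\tilde bx^\alpha$.

By Lemma~\ref{lem:age}, $z_n\to\infty$ uniformly over histories as the age $k_n$
grows, so all of the following limits are uniform as well. We have
$u_n\sim2\tilde bz_n^{-\alpha}$, so the increments in \eqref{eq:increment} tend
to $2\alpha\tilde b$. Since these increments and the starting value are bounded,
$z_n^\alpha\sim2\alpha\tilde b\,k_n$. In a bad run, therefore, $p_k\sim\rho/k$
with $\rho=b/(\alpha\tilde b)$, and
\[
  \BP(L>m\mid\theta,a_1,\ldots,a_n)=m^{-\rho+o(1)}\qquad\text{as }m\to\infty.
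\]
If $\rho>1$, bad runs have uniformly bounded expected length. Good runs have
$\beta=1+1/\alpha>1$, so the last paragraph of Appendix~\ref{app:proof} applies
and $\BE[W]<\infty$. If $\rho<1$, the first run has infinite expected length
when it is bad, and so $\BE[W]=\infty$.\qed

\end{document}
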